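# Dispersion in disks: beyond the ratios 1/√2 and 3/8

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given $n$ disks, we wish to pick a point in each so that the smallest distance between two picked points is as large as possible. We give two polynomial-time algorithms that improve the known approximation ratios.

(1) An LP rounding algorithm with ratio $0.708$ for disjoint disks of arbitrary radii. For disjoint balls in any fixed dimension $d$, its ratio is $1/\sqrt2+\varepsilon_d$ with $\varepsilon_d>0$.

(2) A gluing algorithm with ratio $1/2-\varepsilon$ for disks of arbitrary radii that may overlap.

For disjoint disks and balls the previous ratio was $1/\sqrt2-\varepsilon$, where $1/\sqrt2=0.7071\ldots$ is the limit of the projection method of Dumitrescu and Jiang. For overlapping disks the previous ratio was $3/8$ in general and $0.4674$ for unit disks.

## 1 Introduction

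Let $\Omega_1,\dots,\Omega_n$ be closed disks in the plane, with centers $o_i$ and radii $r_i\ge0$. A *placement* is a choice of points $p_i\in\Omega_i$. It is *$s$-separated* if $|p_ip_j|\ge s$ for all $i\ne j$. *Dispersion in disks* asks for an $s$-separated placement with $s$ maximum, and we denote this maximum by OPT. The disks are *disjoint* if $r_i+r_j\le|o_io_j|$ for all $i\neq j$.

The problem goes back to Fiala et al. [8], who proved it NP-hard for unit disks. Cabello [5] obtained ratio $3/8$ for arbitrary disks. Dumitrescu and Jiang [6] obtained $0.4674$ for unit disks, and $1/\sqrt2-\varepsilon$ for disjoint disks and for disjoint balls in fixed dimension. These are also the ratios reported by Biedl et al. [4], and we know of no later improvement.

We recall how the ratio $1/\sqrt2$ arises in [6]. Move each point of an optimal placement halfway to the center of its disk. The segment joining any two of the new points then projects onto the line of the two centers with length at least $\mathrm{OPT}/\sqrt2$. A linear program maximizes the shortest such projection.

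Projections cannot certify more. Take the disk of radius $1/\sqrt2$ about the origin, and two disks of radius zero at $(\pm1/\sqrt2,0)$. Here $\mathrm{OPT}=1$, but in every placement some projection has length at most $1/\sqrt2$. To do better, the middle point must move sideways. We show that sideways moves can be made safely in every instance.

**Theorem 1.** *Dispersion in $n$ disjoint disks of arbitrary radii has a polynomial-time approximation algorithm with ratio $0.708$. The algorithm solves a constant number of linear programs, each with $O(n)$ variables and constraints. For every fixed $d$ there is an $\varepsilon_d>0$ such that a variant of it has ratio $1/\sqrt2+\varepsilon_d$ for disjoint balls in $\mathbb R^d$.*

The numerical gain here is small. What the theorem shows is that $1/\sqrt2$ is not the threshold of approximability in any fixed dimension. For overlapping disks, a different method gives a much larger gain.

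**Theorem 2.** *For every fixed $\varepsilon>0$, dispersion in $n$ disks of arbitrary radii, not necessarily disjoint, has a polynomial-time approximation algorithm with ratio $1/2-\varepsilon$.*

The constants hidden in both running times are very large. Geometric computations are done in the real RAM model.

**Guessing the optimum.** Fix a small constant $\eta>0$. In both cases we design a procedure that returns a $\rho$-separated placement whenever $\mathrm{OPT}\ge1+2\eta$. This gives ratio $(1-3\eta)\rho$, as follows.

We know OPT within a constant factor. For disjoint balls it lies between $\min_{i\neq j}|o_io_j|$ and twice that value, and for arbitrary disks we use Cabello's algorithm. We may assume $\mathrm{OPT}>0$. Run the procedure on $O(1/\eta)$ scaled copies of the input, with consecutive scales differing by the factor $1+\eta$. Abandon a run if it fails or exceeds its time bound, and keep the best output. One of the copies satisfies $1+2\eta\le\mathrm{OPT}\le(1+\eta)(1+2\eta)$.

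From now on assume $\mathrm{OPT}\ge1+2\eta$. Let $C_i\subset\Omega_i$ be a set of $O((1+r_i/\eta)^d)$ *candidates* such that every point of $\Omega_i$ is within $\eta$ of one of them. Rounding an optimal placement gives a $1$-separated placement of candidates.

**Related work.** We use several ideas from earlier papers.

1. Halving the displacements from the centers is the idea of [6]. We apply it to the means of the standard local marginal relaxation (see [11]). The new ingredient is the use of the variances to move the points afterwards.

2. Matching regions to a prescribed separated set is the method of Cabello [5], extended to rectangles in [4]. Hall-type conditions in terms of the area of a union appear in [7].

3. Solving strips exactly is familiar from the shifting technique [2, 10]. That technique tolerates a loss along the strip boundaries, which a max-min objective does not, so we glue the solutions instead. The gluing cuts paths and cycles at an independent transversal, a device used by Alon [1].

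## 2 An LP rounding algorithm for disjoint disks

In this section we describe algorithm **B1** and prove Theorem 1.

The plan is the following. A linear program gives a random point in each disk. The halved means of these points are $1/\sqrt2$-separated. Two of them can be almost this close only if both random points vary almost exclusively across the segment joining them. In the plane, each point therefore has at most two dangerous neighbors, and it can step away from both.

Steps 1–3 and Lemma 1 apply in any fixed dimension.

1. Replace each ball with $r_i>1$ by its center, so that $r_i=0$ and $C_i=\{o_i\}$.

2. Find a probability distribution on each $C_i$. For each pair with $|o_io_j|\le3$, find also a distribution on $\{(p,p')\in C_i\times C_j:|pp'|\ge1\}$ whose marginals are the distributions on $C_i$ and $C_j$.

3. Write the random point of $C_i$ as $o_i+r_iU_i$, where $|U_i|\le1$ and $U_i=0$ if $r_i=0$. Compute the *base points* $c_i=o_i+\frac12r_i\,\mathbb EU_i$.

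4. Return the points $c_i+w_i$, for vectors $w_i$ with $|w_i|\le r_i/2$ specified below.

The center of a ball replaced in step 1 is at distance more than $1$ from all other balls. Hence a $1$-separated placement of candidates still exists, and the linear program in step 2 is feasible. By a packing argument, each center has $O(1)$ other centers within distance $3$. The program thus has $O(n)$ variables and constraints, and its coefficients are $0$ and $\pm1$. The returned points lie in their balls.

**The slack between base points.** Define
$$\nu_i=1-\mathbb E|U_i-\mathbb EU_i|^2,\qquad G_i(x)=\operatorname{Var}\langle U_i,x\rangle+\frac{\nu_i}{8}|x|^2 .$$
Then $|\mathbb EU_i|^2\le\nu_i\le1$, and $G_i$ is a quadratic form with $0\le G_i(x)\le|x|^2$.

**Lemma 1.** *Suppose $|o_io_j|\le3$. Put $\ell=|c_ic_j|$ and $R=r_i+r_j$. Then $\ell^2\ge1/2$, and the unit vector $x=(c_j-c_i)/\ell$ satisfies*
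$$\ell^2\ \ge\ \frac12+0.26\,\ell\,\bigl(r_iG_i(x)+r_jG_j(x)\bigr)+\frac{(\ell-R)^2}{22.5}.\tag{1}$$

*Proof.* Put $T=o_j-o_i$, $t=|T|$, $v=r_jU_j-r_iU_i$, $\bar v=\mathbb Ev$, and $Q=c_j-c_i=T+\bar v/2$. Step 2 and the disjointness condition $R\le t$ give
$$\xi:=|T+v|^2-1\ge0,\qquad \zeta:=t^2-|v|^2\ge0 .$$
In particular $t\ge1/2$. Let $e=T/t$, $P=\langle T+v,e\rangle$, and $S=(\xi+\zeta)/2=tP-\frac12$. Expanding $|Q|^2$ gives
$$\ell^2=\tfrac12+\mathbb ES+\tfrac14|\bar v|^2\ \ge\ \tfrac12.\tag{2}$$

We first bound $\mathbb ES$ from below. Let $a=1/(2t)\in(0,1]$, so that $P-a=S/t\ge0$. We have $(P-a)(P-1)\le\xi$: the left side is nonpositive if $P\le1$, and is at most $P^2-1\le\xi$ otherwise. Since $(1-a)/t=2a(1-a)\le\frac12$, it follows that $(P-a)^2\le\xi+S/2$. Therefore
$$\mathbb E\zeta+\operatorname{Var}\langle v,e\rangle\le\tfrac52\,\mathbb ES.\tag{3}$$

The left side of (3) equals $t^2-|\bar v|^2-\mathbb E|v^\perp-\bar v^\perp|^2$, where $\perp$ denotes the component orthogonal to $e$. By Cauchy–Schwarz, $|r_jy-r_iz|^2\le t(r_j|y|^2+r_i|z|^2)$ for all vectors $y,z$. With sums over $k\in\{i,j\}$, this gives
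$$|\bar v|^2\le t\sum r_k\nu_k,\qquad \mathbb E|v^\perp-\bar v^\perp|^2\le t\sum r_k\bigl(1-\tfrac78\nu_k-G_k(e)\bigr).$$
Write $\Gamma=r_iG_i+r_jG_j$. The left side of (3) is then at least $t(t-R)+t\Gamma(e)-\frac18|\bar v|^2$. Substituting in (2) and using $|\bar v|=2|Q-T|$, we get
$$\ell^2-\tfrac12\ \ge\ 0.4\,t(t-R)+0.4\,t\,\Gamma(e)+0.8\,|Q-T|^2.\tag{4}$$

Next we pass from the direction $e$ to the direction $x$. We claim that
$$\sqrt{\ell\,\Gamma(x)}\le\sqrt{t\,\Gamma(e)}+|Q-T|.\tag{5}$$
The function $\sqrt\Gamma$ is a seminorm, and $\sqrt{\Gamma(y)}\le\sqrt t\,|y|$ for all $y$. If $t\le\ell$, divide the inequality $\sqrt{\Gamma(Q)}\le\sqrt{\Gamma(T)}+\sqrt t\,|Q-T|$ by $\sqrt\ell$ to obtain (5). If $t\ge\ell$, multiply the inequality $\sqrt{\Gamma(x)}\le\sqrt{\Gamma(e)}+\sqrt t\,|x-e|$ by $\sqrt\ell$, and use $|Q-T|^2=(\ell-t)^2+\ell t|x-e|^2$.

By (5) and Cauchy–Schwarz,
$$0.4\,t\,\Gamma(e)+0.75\,|Q-T|^2\ \ge\ \frac{\ell\,\Gamma(x)}{1/0.4+1/0.75}\ \ge\ 0.26\,\ell\,\Gamma(x).$$
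What remains of the right side of (4) is at least $0.4(t-R)^2+0.05(\ell-t)^2\ge(\ell-R)^2/22.5$. This proves (1). ∎

If $|o_io_j|>3$, then $|c_ic_j|>2$. So all the base points are $1/\sqrt2$-separated. Call $i$ and $j$ *neighbors* if $|c_ic_j|<0.783$. Lemma 1 applies to every pair of neighbors, and each index has $O(1)$ neighbors.

**Moving the points in the plane.** Let $\omega_i=0.074\min\{r_i,1/2\}\le0.037$. Start with all $w_i=0$ and process the disks in any order, choosing $w_i$ by the next lemma. The move increases the squared distance to each neighbor by $\omega_i^2$, less the term that belongs to $i$ in (1).

**Lemma 2.** *Fix $i$. For each neighbor $l$ of $i$, write $c_l-c_i=\ell_lx_l$ with $\ell_l>0$ and $|x_l|=1$, and let $a_l=c_l+w_l-c_i$, where $|w_l|\le0.037$. One can compute in constant time a vector $w$ with $|w|\le\omega_i$ such that, for every neighbor $l$,*
$$|w|^2-2\langle w,a_l\rangle\ \ge\ \omega_i^2-0.26\,r_i\,\ell_l\,G_i(x_l).\tag{6}$$

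*Proof.* Write $r,\omega,\nu,G$ for $r_i,\omega_i,\nu_i,G_i$. If $r=0$ or there are no neighbors, take $w=0$. Otherwise, let $j$ and $k$ be neighbors with the smallest and second smallest values of $G(x_l)$. Put $\gamma=G(x_k)$, with $\gamma=\infty$ if $j$ is the only neighbor. Define
$$\gamma_0=\frac{3\omega^2}{0.26\,r}\le\frac{3\cdot0.074^2}{0.52}<0.032,\qquad h=\min\{1,\gamma/\gamma_0\}.$$
Choose a unit vector $u\perp a_j$, with $\langle u,a_k\rangle\le0$ if $k$ exists, and set
$$w=-\frac{h\omega^2}{2|a_j|^2}\,a_j+\omega\sqrt{1-h}\;u .$$
Since $\ell_l\ge1/\sqrt2$, every neighbor satisfies $0.67\le|a_l|\le1.053\,\ell_l$. Hence
$$(1-h)\omega^2\le|w|^2\le\omega^2,\qquad 1+|a_l|/|a_j|\le3\ell_l .$$

For $l=j$, the left side of (6) is at least $(1-h)\omega^2+h\omega^2=\omega^2$, as required. For $l\ne j$, it is at least
$$\omega^2-h\omega^2\Bigl(1+\frac{|a_l|}{|a_j|}\Bigr)-2\omega\sqrt{1-h}\,\langle u,a_l\rangle\ \ge\ \omega^2-0.26\,r\,\ell_l\,h\gamma_0-2\omega\sqrt{1-h}\,\langle u,a_l\rangle .$$
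As $h\gamma_0\le\gamma\le G(x_l)$, this proves (6) when $h=1$ or $l=k$.

Suppose now that $h<1$, so $h\gamma_0=\gamma$, and that $l\notin\{j,k\}$. We have $\omega\le0.074\,r$ and $2\cdot0.074\cdot1.053<0.26\cdot0.6$. It therefore suffices to prove
$$G(x_l)-\gamma\ \ge\ 0.6\sqrt{1-h}.\tag{7}$$

The base points of two neighbors are at least $1/\sqrt2$ apart, and their distances from $c_i$ lie in $[1/\sqrt2,\,0.783]$. By the law of cosines, the angle $\psi$ that they subtend at $c_i$ satisfies
$$1-\cos\psi\ \ge\ \frac{0.5-0.076^2}{2\cdot0.783^2}>0.4 .$$
Thus $\psi\ge\phi:=\arccos0.6>53^\circ$.

Let $\lambda_1\ge\lambda_2\ge0$ be the eigenvalues of the covariance matrix of $U_i$, so that $\lambda_1+\lambda_2=1-\nu$. Let $\theta_l\in[0,\pi/2]$ be the angle between $x_l$ and an eigenline of $\lambda_2$. Then
$$G(x_l)=g+\mu\sin^2\theta_l,\qquad\text{where } g=\lambda_2+\nu/8,\quad\mu=\lambda_1-\lambda_2,\quad 1-8g\le\mu\le1 .$$
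Since $\gamma<0.032$, we get $\mu\ge0.744$ and $\theta_j\le\theta_k<13^\circ$. The angle between $x_j$ and $x_k$ is at least $\phi$, so these two vectors lie within $\theta_k$ of opposite directions of the eigenline. The vector $x_l$ makes an angle at least $\phi$ with both, and so $\theta_l\ge\phi-\theta_k$.

Put $y=\sqrt\mu\,\sin\theta_k$, so that $\gamma=g+y^2$. Then
$$\begin{aligned}G(x_l)-\gamma&\ge\mu\bigl(\sin^2(\phi-\theta_k)-\sin^2\theta_k\bigr)\\&=\mu\,(0.64\cos2\theta_k-0.48\sin2\theta_k)\\&\ge0.64-5.12\,g-1.28\,y^2-0.96\,y .\end{aligned}$$
On the other hand $h\ge30\gamma$, so $0.6\sqrt{1-h}\le0.6-0.3h\le0.6-9(g+y^2)$. The left side of (7) thus exceeds the right side by at least $0.04-0.96\,y+7.72\,y^2$. This is positive, because $0.96^2<4\cdot0.04\cdot7.72$. ∎

**The approximation ratio.** Two points that are not neighbors end at distance at least $0.783-0.074=0.709$.

Let $i$ and $j$ be neighbors. Their squared distance changes only when $i$ or $j$ is processed, and each change is bounded below by (6). By (1), the final value is at least
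$$\frac12+\omega_i^2+\omega_j^2+\frac{(\ell-R)^2}{22.5}.$$
If $r_i\ge1/2$ or $r_j\geq1/2$, this exceeds $1/2$ by at least $0.037^2>1/777$. Otherwise $\omega_i^2+\omega_j^2\ge0.074^2R^2/2\ge R^2/366$, and Cauchy–Schwarz gives
$$\frac{R^2}{366}+\frac{(\ell-R)^2}{22.5}\ \ge\ \frac{\ell^2}{388.5}\ \ge\ \frac1{777}.$$
The output is therefore $\rho$-separated for $\rho=\sqrt{1/2+1/777}>0.70801$. With $\eta=10^{-6}$, the ratio $(1-3\eta)\rho$ exceeds $0.708$.

**Higher dimensions.** In $\mathbb R^d$ a point may have many dangerous neighbors, so we choose the $w_i$ differently. Call $i$ *mobile* if $r_i\ge1/4$, and set $w_i=0$ for all other $i$.

For mobile $i$, let $f_i$ be a unit eigenvector for the largest eigenvalue of the covariance matrix of $U_i$. This eigenvalue is at least $(1-\nu_i)/d$, so $G_i(x)\ge\langle f_i,x\rangle^2/(8d)$. Put $\kappa=1/(128d)$. By (1), every neighbor $j$ of $i$ satisfies
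$$|c_ic_j|^2\ge\tfrac12+\kappa z_{ij}^2,\qquad\text{where } z_{ij}=|\langle f_i,c_j-c_i\rangle|.\tag{8}$$

Let $\Delta=\Delta(d)$ bound the number of neighbors of an index. Color the indices with $1,\dots,\Delta+1$ so that neighbors get different colors. Define
$$\alpha_1=0.03,\qquad\beta_s=\alpha_s(\kappa/8)^\Delta,\qquad\alpha_{s+1}=\beta_s^2/8 .$$

Let $i$ be mobile and of color $s$. For $\omega=\alpha_s(\kappa/8)^m$ with $m=0,\dots,\Delta$, the $\Delta+1$ open intervals $(\omega/4,\,2\omega/\kappa)$ are disjoint. One of them contains none of the numbers $z_{ij}$. Take the corresponding $\omega\in[\beta_s,\alpha_s]$ and set $w_i=\omega f_i$. For each neighbor $j$, either $z_{ij}\le\omega/4$ or $\kappa z_{ij}\ge2\omega$. In both cases (8) gives
$$|c_j-c_i-w_i|^2\ \ge\ \tfrac12+\kappa z_{ij}^2-2\omega z_{ij}+\omega^2\ \ge\ \tfrac12+\beta_s^2/2 .$$

Now consider two neighbors, at least one of them mobile. Name them so that $i$ is mobile, of color $s$, and $j$ is either not mobile or of larger color. Then $|w_j|\le\alpha_{s+1}$ and $|c_j-c_i-w_i|<1$. The move of $j$ thus costs at most $2\alpha_{s+1}=\beta_s^2/4$, and the final squared distance is at least $\frac12+\beta_{\Delta+1}^2/4$.

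If neither neighbor is mobile, then $R<1/2$, and (1) gives $\ell^2\ge\frac12+0.2^2/22.5$. Points that are not neighbors end at distance at least $0.723$.

The output is therefore $\rho_d$-separated for a constant $\rho_d>1/\sqrt2$ that does not depend on $\eta$. Choosing $\eta$ small enough in terms of $d$ finishes the proof of Theorem 1.

## 3 A gluing algorithm for arbitrary disks

In this section we describe algorithm **B2** and prove Theorem 2. The disks lie in the plane and may overlap.

For disks of bounded radius, the problem restricted to a strip can be solved by dynamic programming. We show that two such solutions can be joined at the cost of a factor $2$. Larger disks are then added by a matching.

**Gluing two placements.** We first show that every disk has room for a point that avoids two given placements at once.

**Lemma 3.** *Let $p$ and $p'$ be $1$-separated placements. Each $\Omega_i$ contains a point at distance at least $1/2$ from $p_j$ and $p'_j$ for all $j\ne i$.*

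We call such a point *free*.

*Proof.* If $|p_ip_i'|\le1$, the midpoint of $p_ip_i'$ is free, by the triangle inequality. Otherwise $r_i>1/2$. Let $z$ be a point of the two placements nearest to $o_i$. By symmetry, assume that it belongs to $p$. If $|zo_i|\ge1/2$, then $o_i$ is free.

If $|zo_i|<1/2$, let $A\subset\Omega_i$ be the set of points at distance exactly $1/2$ from $z$ and at most $1/2$ from $o_i$. Every point of $A$ is at distance at least $1/2$ from all points of $p$. Suppose that none is free. Then $A$ is covered by the open disks of radius $1/2$ about the points of $p'$. These disks are disjoint and $A$ is connected, so a single one, with center $z'$, covers $A$.

This is impossible if $z=o_i$, since $A$ is then a full circle of radius $1/2$. Otherwise $A$ is an arc whose endpoints $a,b$ are at distance $1/2$ from both $z$ and $o_i$. The segments $ab$ and $zo_i$ are perpendicular and have a common midpoint $c$. Hence
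$$|z'c|^2=\tfrac12\bigl(|z'a|^2+|z'b|^2\bigr)-|ac|^2<\tfrac14-|ac|^2=|zc|^2 .$$
It follows that $|z'o_i|<|zc|+|co_i|=|zo_i|$, contradicting the choice of $z$. ∎

We use the following theorem of Haxell [9]. If a graph has maximum degree at most $\Delta\ge1$ and its vertices are partitioned into classes of size at least $2\Delta$, then some independent set has one vertex in each class.

**Lemma 4.** *For every $L$ there is a $K$ with the following property. Let $p$ and $p'$ be $1$-separated placements for disks of radius at most $L$, and let $x_i$ be the abscissa of $o_i$. Then there is a $\frac12$-separated placement that uses $p_i$ whenever $x_i\le-K$, and $p_i'$ whenever $x_i\ge K$.*

*Proof.* Put $\Lambda=2L+1$. Let $J$ be the graph joining $i$ and $j$ when $|o_io_j|\le\Lambda$. Since $p$ is $1$-separated, the degrees in $J$ are at most some $\Delta=\Delta(L)\ge1$.

Let $H\subseteq J$ join distinct $i$ and $j$ when $|p_ip_j'|<1/2$ or $|p_i'p_j|<1/2$. A point of one placement is at distance less than $1/2$ from at most one point of the other. So $H$ has maximum degree at most $2$, and its components are paths and cycles.

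Cut each component into blocks of $2\Delta$ consecutive vertices, with fewer than $2\Delta$ vertices left over. Apply Haxell's theorem to the subgraph of $J$ induced by the blocks. We obtain a set $X$ that is independent in $J$ and meets every block. Each component of $H-X$ has fewer than $6\Delta$ vertices, so its centers are at mutual distances less than $6\Delta\Lambda$.

Set $K=(6\Delta+1)\Lambda$. Use $p$ on each component of $H-X$ that contains an index with $x_i\le0$, and use $p'$ on the other components. An index $i\notin X$ then uses $p_i$ if $x_i\le0$, and $p_i'$ if $x_i\ge K-\Lambda$. For $i\in X$, use $p_i$ if $x_i\le-K$, use $p_i'$ if $x_i\ge K$, and use a free point otherwise.

Indices that are not adjacent in $J$ have their points more than $1$ apart. Let $i$ and $j$ be adjacent in $J$, so that at most one of them is in $X$.

- If neither is in $X$, then they use the same placement or are not adjacent in $H$.
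- If $i\in X$, then $j$ uses $p_j$ or $p_j'$. Either $i$ uses a free point, or $|x_i|\ge K$ and both use the same placement.

In each case the two points are at least $1/2$ apart. ∎

**The algorithm.** Assume $\eta<1/10$. Put $\rho=\frac12-2\eta$ and $\tau=\eta/4$. Choose an integer $m\geq1$ with $(1+\eta)^m>(2m+1)^2$, and put $L=\tau^{-m-1}$. Take $K$ from Lemma 4, and put $\Lambda=2L+1$ and $W=2K+2\Lambda$.

A disk is *small* if its radius is at most $L$, *huge* if its radius exceeds $\max\{L,n\}$, and *large* otherwise. Strip $k$ consists of the small disks with $kW\le x_i<(k+1)W$.

1. For each $k$, find a $1$-separated placement $p^k$ of candidates for strips $k-1$ and $k$ together.

2. For each strip $k$, find a $\rho$-separated placement of candidates with the following boundary values. It agrees with $p^k$ on the disks with $x_i\le kW+\Lambda$, and with $p^{k+1}$ on the disks with $x_i\ge(k+1)W-\Lambda$.

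3. Let $N$ be the set of points found in step 2. Go through the candidates of all small and large disks, adding each one to $N$ if it is at distance at least $\rho$ from all current points of $N$.

4. Find a maximum matching between the small and large disks and the points of $N$, where a disk may be matched to any point that it contains. Use the matched points.

5. Place the points of the huge disks one at a time, each at distance at least $1/2$ from all earlier points.

**Analysis.** The placements in step 1 exist by our assumption on OPT. Those in step 2 exist by Lemma 4, applied about the middle line of the strip, followed by rounding to candidates. The prescribed points are already candidates and are not moved.

Both steps take polynomial time. Only nonempty strips are treated, and their disks are scanned by increasing ordinate. Disks whose ordinates differ by more than $\Lambda$ do not constrain each other. A $2W\times\Lambda$ box contains $O(1)$ centers, each with $O(1)$ candidates. Dynamic programming therefore needs only $O(1)$ states per disk.

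Two disks in different strips whose centers are within $\Lambda$ use the same $p^k$. So the points from step 2 are $\rho$-separated, and the same holds for the final set $N$. This set has polynomial size. Every point of every small or large disk is within $\rho+\eta=\frac12-\eta$ of $N$.

Step 5 succeeds because a huge disk contains $2n+1$ collinear points at unit spacing, and each earlier point excludes at most one of them.

It remains to analyze step 4. We need a known fact about unions of disks, which also follows from [3]. We include its short proof.

**Lemma 5.** *If each of finitely many disks is dilated about its center by a factor $\lambda\ge1$, the area of their union grows by a factor of at most $\lambda^2$.*

*Proof.* Order the disks by nonincreasing radius. Consider the part of the $i$th dilated disk that lies outside the earlier dilated disks, and contract it by $1/\lambda$ toward $o_i$. Each point moves by at most $(\lambda-1)r_i$, which is at most $(\lambda-1)r_j$ for $j<i$. The image thus lies in the $i$th original disk and outside the earlier original disks. Now sum the areas over $i$. ∎

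**Lemma 6.** *The matching in step 4 covers all small and large disks.*

*Proof.* Step 2 gives a matching that covers the small disks. Augment it to a maximum matching, which still covers them. Suppose that some large disk is unmatched, and let $\mathcal F$ be the family of disks reachable from it by alternating paths. Since there is no augmenting path, every point of $N$ in a disk of $\mathcal F$ is matched to a disk of $\mathcal F$.

For $0\le k\le m$, put $s_k=\tau^kL\ge1/\tau$. Let $\mathcal F_0\ne\emptyset$ consist of the large disks in $\mathcal F$. Given $\mathcal F_k$, let $V_k$ be its union and let $A_k$ be the area of $V_k$. Let $\mathcal F_{k+1}\supseteq\mathcal F_k$ consist of the disks of $\mathcal F$ that meet $V_k$ and have radius at least $s_{k+1}$.

All disks added to $\mathcal F_0$ are small, so $V_m$ lies within distance $2mL$ of $V_0$. The disks of $\mathcal F_0$ have radius more than $L$, so Lemma 5 gives
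$$A_m\le(2m+1)^2A_0.\tag{9}$$

Fix $k<m$. We count $N\cap V_k$ in two ways. First shrink each disk of $\mathcal F_k$ by the factor $1-\tau$, which reduces its radius by at least $1$. By Lemma 5, the union of the shrunken disks has area at least $(1-\tau)^2A_k$. It is covered by the disks of radius $\frac12-\eta$ about the points of $N\cap V_k$. Hence
$$|N\cap V_k|\ \ge\ \frac{4(1-\tau)^2}{\pi(1-2\eta)^2}\,A_k.\tag{10}$$

Second, the points of $N\cap V_k$ are matched to distinct disks of $\mathcal F$ that meet $V_k$. Each such disk either belongs to $\mathcal F_{k+1}$, or has radius less than $\tau s_k$ and so lies within $2\tau s_k$ of $V_k$. Take a $1$-separated placement for these disks, and draw a disk of radius $1/2$ about each of its points. The drawn disks have disjoint interiors. Since $1/2\le\tau s_{k+1}\le\tau s_k$, they all lie in the union of the disks of $\mathcal F_{k+1}$ dilated by $1+3\tau$. By Lemma 5,
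$$|N\cap V_k|\ \le\ \frac4\pi(1+3\tau)^2A_{k+1}.\tag{11}$$

We have $(1-\tau)/(1+3\tau)\ge1-4\tau=1-\eta$. So (10) and (11) give
$$A_{k+1}\ \ge\ \Bigl(\frac{1-\eta}{1-2\eta}\Bigr)^2A_k\ \ge\ (1+\eta)A_k .$$
Thus $A_m\ge(1+\eta)^mA_0$, which contradicts (9) by the choice of $m$. ∎

Algorithm **B2** therefore returns a $\rho$-separated placement in polynomial time. Its ratio is at least $(1-3\eta)(\frac12-2\eta)\ge\frac12-4\eta$. Taking $\eta\le\varepsilon/4$ proves Theorem 2.

## 4 Summary

The ratios for the variants of the problem now stand as follows.

- Arbitrary disks: $1/2-\varepsilon$ by **B2**, up from $3/8$ [5].
- Unit disks, possibly overlapping: $1/2-\varepsilon$ by **B2**, up from $0.4674$ [6].
- Disjoint disks: $0.708$ by **B1**, up from $1/\sqrt2-\varepsilon$ [6].
- Disjoint balls in fixed dimension $d$: $1/\sqrt2+\varepsilon_d$ by **B1**, up from $1/\sqrt2-\varepsilon$ [6].

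Our $\varepsilon_d$ tends to zero rapidly as $d$ grows. We do not know whether a single constant larger than $1/\sqrt2$ can be achieved in all dimensions.

## References

[1] N. Alon, The linear arboricity of graphs, *Israel Journal of Mathematics* 62 (1988), 311–325.

[2] B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, *Journal of the ACM* 41 (1994), 153–180.

[3] K. Bezdek and R. Connelly, Pushing disks apart: the Kneser–Poulsen conjecture in the plane, *Journal für die reine und angewandte Mathematik* 553 (2002), 221–236.

[4] T. Biedl, A. Lubiw, A. M. Naredla, P. D. Ralbovsky, and G. Stroud, Distant representatives for rectangles in the plane, *Proc. 29th European Symposium on Algorithms*, 2021; arXiv:2108.07751.

[5] S. Cabello, Approximation algorithms for spreading points, *Journal of Algorithms* 62 (2007), 49–73.

[6] A. Dumitrescu and M. Jiang, Dispersion in disks, *Theory of Computing Systems* 51 (2012), 125–142; arXiv:0912.2125.

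[7] A. Dumitrescu and M. Jiang, Systems of distant representatives in Euclidean space, *Proc. 29th Symposium on Computational Geometry*, 2013, 441–448.

[8] J. Fiala, J. Kratochvíl, and A. Proskurowski, Systems of distant representatives, *Discrete Applied Mathematics* 145 (2005), 306–316.

[9] P. E. Haxell, A note on vertex list colouring, *Combinatorics, Probability and Computing* 10 (2001), 345–347.

[10] D. S. Hochbaum and W. Maass, Approximation schemes for covering and packing problems in image processing and VLSI, *Journal of the ACM* 32 (1985), 130–136.

[11] M. J. Wainwright and M. I. Jordan, Graphical models, exponential families, and variational inference, *Foundations and Trends in Machine Learning* 1 (2008), 1–305.
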